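\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}

\title[A gap beyond $4n$]{A gap beyond $4n$ for minimal Willmore hypersurfaces with constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^n$ be a complete minimal Willmore hypersurface of $\mathbb S^{n+1}$ with constant scalar curvature, and let $S$ be the squared norm of its second fundamental form $h$. We prove that, for all sufficiently large $n$, $S>n$ implies $S>(4+c)n$, where $c>0$ is an absolute constant. The best previous bound was $S\geqslant 2n$. The main step is a proof of the strong Chern conjecture for hypersurfaces with constant $\tr h^3$ that satisfy $S\leqslant Kn$ and $\tr h^4\leqslant\delta(K)n^2$, where $K$ is arbitrary.
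\end{abstract}

\maketitle

\section{Introduction}

Chern asked whether, in each dimension, the scalar curvatures of closed minimal hypersurfaces $M^n\subset\mathbb S^{n+1}$ of constant scalar curvature form a discrete set \cite{CDK}. Write $\lambda_1,\dots,\lambda_n$ for the principal curvatures, $f_k=\sum_i\lambda_i^k$ and $S=f_2$. The scalar curvature is $n(n-1)-S$. All known examples are isoparametric, that is, they have constant principal curvatures. This suggests the following statement.

\medskip
\noindent\textbf{Chern conjecture (strong form).}
\textit{A closed minimal hypersurface of $\mathbb S^{n+1}$ with constant $S$ is isoparametric.}
\medskip

A minimal isoparametric hypersurface with $g$ distinct principal curvatures has $S=(g-1)n$, and $g\in\{1,2,3,4,6\}$ \cite{Mu,PT}. The conjecture therefore predicts gaps between the values $0,n,2n,3n,5n$. It is true for $n=3$ \cite{Chang}, and for $n=4$ if $M$ is Willmore \cite{DGW} or, more generally, if $f_3$ is constant \cite{HXZ}.

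The first gap is due to Simons \cite{Sim}. Peng and Terng \cite{PT} found a gap above $n$. It was widened in \cite{YC,SY,Chen,CLWY}, and Li, Xu, Xu and Zhao \cite{LXXZ} recently proved that $S>n$ implies $S>8n/5$.

More is known when $f_3$ is constant. This includes the Willmore case, because a minimal hypersurface with constant $S>0$ is Willmore exactly when $f_3=0$ \cite{Li}. After the work of Yang--Cheng \cite{YC} and Cheng--Wei--Yamashiro \cite{CWY}, Ge, Tan, Yan and Zhang \cite{GTYZ} proved for closed Willmore hypersurfaces that $S>n$ implies
\[
S\geqslant n+\tfrac12\big(4n+9-\sqrt{4n^2+60n+81}\big)=2n-3+O(1/n).
\]
The second gap was then obtained in full by Guan, and independently by Ge, Tan, Yan and Zhang (see the account in \cite{LXXZ}).

\medskip
\noindent\textbf{Theorem (\cite{Guan}).}
\textit{A closed minimal hypersurface of $\mathbb S^{n+1}$ with constant $f_3$ and constant $S>n$ satisfies $S\geqslant2n$. Equality holds only for Cartan's hypersurfaces.}
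\medskip

Tan, Tang, Xie and Yan showed that the values of $S$ are locally finite among closed embedded hypersurfaces with constant $S$ and $f_3$ (see \cite{Guan}), but this does not locate the gaps. To our knowledge, no specific interval above $2n$ has been excluded for $n\geqslant5$. We show that in high dimensions the Willmore gap extends past $2n$, $3n$ and $4n$.

\begin{thm}\label{main}
There are absolute constants $c>0$ and $n_0$ with the following property. Let $M^n$, $n\geqslant n_0$, be a complete minimal hypersurface of $\mathbb S^{n+1}$ with constant scalar curvature.
\begin{enumerate}
\item If $M$ is Willmore and $S>n$, then $S>(4+c)n$.
\item If $f_3$ is constant, $f_3^2\leqslant cS^3$ and $S\leqslant(4+c)n$, then $M$ is isoparametric.
\end{enumerate}
\end{thm}

\begin{rem}
Part (1) needs a restriction on $n$. There are minimal Willmore hypersurfaces with $S=2n$ for $n=3,6,12,24$, and with $S=3n$ for $n=4,8$. In every dimension, (1) gives $S\geqslant4n-C$ with the absolute constant $C=3n_0$.
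\end{rem}

Theorem \ref{main} is deduced from the next result, in which the bound on $S/n$ is arbitrary.

\begin{thm}\label{f4}
For every $K>0$ there is $\delta>0$ with the following property. Let $M^n$ be a complete minimal hypersurface of $\mathbb S^{n+1}$ with constant $S$ and constant $f_3$. If $S\leqslant Kn$ and $f_4\leqslant\delta n^2$ on $M$, then $M$ is isoparametric.
\end{thm}

\begin{rem}
A minimal isoparametric hypersurface with $g=4$ and multiplicities $m_1\leqslant m_2$ has $f_4\leqslant S^2/m_1$ and $f_3^2\leqslant S^3/m_1$. Hence the examples of Ferus, Karcher and M\"unzner \cite{FKM} with large $m_1$ satisfy the hypotheses of Theorem \ref{main}(2), and those of Theorem \ref{f4} for $K\geqslant3$.
\end{rem}

\begin{rem}
We have not computed $c$, $n_0$ or $\delta$, and we do not improve the known bounds in low dimensions. The strong conjecture predicts that for $n>24$ there is no minimal Willmore hypersurface with constant $S>n$ at all. We do not prove this. By Theorem \ref{f4}, a counterexample with $S\leqslant Kn$ has a principal curvature comparable to $\sqrt n$ somewhere, and we can rule this out only for $S\leqslant(4+c)n$.
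\end{rem}

The proof of Theorem \ref{f4} is modelled on the Cartan--M\"unzner polynomial of an isoparametric hypersurface \cite{Mu}. Along the cone over $M$ we construct a homogeneous harmonic function $\phi$ of degree close to $1+S/n$. The classical formula $\Delta|D^j\phi|^2=2|D^{j+1}\phi|^2$ then gives an infinite sequence of inequalities, which are higher order relatives of those of Simons and Peng--Terng. For large $n$ their leading terms alternate in sign. This forces the degree to be an integer, and then forces the principal curvatures to be constant.

\section{Preliminaries}

Hypersurfaces are connected and carry a global unit normal $\nu$; in the Willmore case we pass to a double cover if necessary. From now on we dilate the sphere to radius $\sqrt n$. The symbols $h$, $\lambda_i$, $f_k$ refer to the dilated hypersurface, and
\[
\eps=n^{-1/2},\qquad s=f_2=S/n .
\]
Thus $f_k$ has been divided by $n^{k/2}$. The tensor $h_{ijk}=\nabla_kh_{ij}$ is symmetric and trace free. In a principal frame, the Gauss equation and the Ricci identity give
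\begin{equation}\label{ricci}
h_{ijkl}-h_{ijlk}=(\lambda_i-\lambda_j)(\eps^2+\lambda_i\lambda_j)(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}).
\end{equation}
Since $s$ is constant, Simons' identity and the Gauss equation give
\begin{equation}\label{simons}
\Delta h=(1-s)h,\qquad|\nabla h|^2=s(s-1),\qquad\operatorname{Ric}=(1-\eps^2)I-h^2 .
\end{equation}
In particular, $M$ is isoparametric if $s\leqslant1$.

Both theorems are proved by contradiction. We therefore work with a \emph{sequence} of complete minimal hypersurfaces with $n\to\infty$, on each of which $s$ is constant and $1<s\leqslant K$. The index of the sequence is suppressed. The symbols $C$, $O(1)$ and $o(1)$ refer to this sequence and are uniform on $M$. They may depend on fixed integers, such as orders of derivatives. We write $|\cdot|$ for the Hilbert--Schmidt norm and $\|\cdot\|_\op$ for the operator norm.

We need some standard estimates with constants independent of $n$. A \emph{contraction} is an orthogonally equivariant multilinear map $P$ between tensors of fixed ranks such that $|P(X_1,\dots,X_p)|\leqslant C|X_1|\cdots|X_p|$. By the Cauchy--Schwarz inequality, taking a tensor product and summing over pairs of indices that belong to different factors is a contraction. A tensor field is \emph{controlled} if it is a sum of a fixed number of terms $P(\nabla^{k_1}h,\dots,\nabla^{k_p}h)$, $p\geqslant0$. Bounded constants, the functions $f_k$, and the tensors $h^a$ and $\dv h^a$ ($a\geqslant1$) are controlled.

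For a tensor field $X$ of fixed rank there are contractions $P_0,P_1,P_2$ with
\begin{equation}\label{comm}
\Delta\nabla X=\nabla\Delta X+P_0(\nabla X)+P_1(h,h,\nabla X)+P_2(h,\nabla h,X).
\end{equation}
Indeed, up to signs, $(\Delta\nabla_l-\nabla_l\Delta)X$ is the sum over $k$ of $\operatorname{Ric}_{lk}\nabla_kX$, $2R(e_k,e_l)\nabla_kX$ and $(\nabla_kR)(e_k,e_l)X$. The constant curvature part of $R$ contributes $\eps^2$ times a linear map of norm $O(n)$. In the other terms no factor is traced with itself, because $\tr h=0$ and $\dv h=0$.

\begin{lem}\label{control}
\begin{enumerate}
\item If $X$ is controlled, so are $\nabla X$ and $\Delta X$.
\item $|\nabla^2h|\leqslant C$. If $M$ is closed, every controlled tensor is $O(1)$.
\item If $M$ is closed and $X=o(1)$ is controlled, then $\nabla X=o(1)$. If $X$ is a function, then also $\Delta X=o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
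By \eqref{simons}, \eqref{comm} and induction, $\Delta\nabla^kh$ is a sum of terms $P(\nabla^kh)$ and $P(\nabla^ah,\nabla^bh,\nabla^dh)$ with $a+b+d=k$. The Leibniz rule now gives (1).

Since $|\nabla h|$ is constant, $|\nabla^2h|^2=-\langle\nabla h,\Delta\nabla h\rangle\leqslant C$. For the rest of (2) we use Bernstein's method. If the derivatives of $h$ of order less than $k$ are bounded, then
\[
\Delta|\nabla^kh|^2\geqslant-C(1+|\nabla^kh|^2),\qquad\Delta|\nabla^{k-1}h|^2\geqslant2|\nabla^kh|^2-C.
\]
The maximum principle for $|\nabla^kh|^2+C|\nabla^{k-1}h|^2$ bounds $\nabla^kh$.

For (3), let $a=\sup|X|$, which we may assume positive. At a maximum of $a|\nabla X|^2+|X|^2$, parts (1) and (2) give $|\nabla X|^2\leqslant Ca$. Hence $|\nabla X|^2\leqslant Ca$ everywhere. If $X$ is a function, then
\[
\sup|e^{t\Delta}X-X-t\Delta X|\leqslant\tfrac12t^2\sup|\Delta^2X|,
\]
since the heat semigroup does not increase the supremum norm. Taking $t=\sqrt a$ gives $|\Delta X|\leqslant C\sqrt a$.
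\end{proof}

For closed $M$, let $\overline u$ be the mean value of $u$. Let $\|\cdot\|_0$ be the $L^2$ norm for the normalized volume, and put
\[
\|u\|_r=\|(1-\Delta)^{r/2}u\|_0,\qquad L_au=\dv(h^a\nabla u)\quad(a\geqslant0).
\]
Thus $L_0=\Delta$. We denote the corresponding Sobolev spaces by $H^r$. For integers $r\geqslant0$,
\begin{equation}\label{L1}
\|u\|_r^2\leqslant\overline{|u|}\cdot\sup|(1-\Delta)^ru| .
\end{equation}

\begin{lem}\label{sob}
Suppose that $M$ is closed and $\|h\|_\op=o(1)$. Let $v=o(1)$ be a controlled function. Then $L_av$ is controlled and $o(1)$ for every $a\geqslant0$. Moreover, for $r\geqslant0$, $a\geqslant1$ and all functions $u$,
\[
\|vu\|_r\leqslant o(1)\|u\|_r,\qquad\|L_au\|_r\leqslant o(1)\|u\|_{r+2}.
\]
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{control} and the formula $L_av=\langle h^a,\nabla^2v\rangle+\langle\dv h^a,\nabla v\rangle$.

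By \eqref{comm}, $\Delta\nabla^ku-\nabla^k\Delta u$ is a sum of terms $P(X,\nabla^ju)$ with $X$ controlled and $j\leqslant k$. Integration by parts therefore gives
\[
\|\nabla^{k+2}u\|_0\leqslant\|\nabla^k\Delta u\|_0+C\sum_{j\leqslant k+1}\|\nabla^ju\|_0 .
\]
By induction, $\|\nabla^ku\|_0\leqslant C\|u\|_k$. If $X$ is controlled, then $\Delta^lP(X,\nabla^ku)$ is a sum of terms $P'(X',\nabla^{k'}\Delta^{l'}u)$ with $X'$ controlled and $k'+2l'\leqslant k+2l$. So for every $l$, multiplication by $v$ has norm $O(1)$ on $H^{2l}$, and $L_a:H^{2l+2}\to H^{2l}$ has norm $O(1)$.

On the other hand, multiplication by $v$ has norm $o(1)$ on $H^0$, and $L_a:H^1\to H^{-1}$ has norm at most $\sup\|h\|_\op^a=o(1)$. Take $2l>r$ and interpolate. Interpolation between the domains of powers of a positive self-adjoint operator holds with constant $1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We establish two lemmas and then apply Theorem \ref{f4}, which is proved independently in Section 4. Define
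\[
Y_{ijk}=\sum_r(h_{ir}h_{rjk}+h_{jr}h_{irk}+h_{kr}h_{ijr})=(\lambda_i+\lambda_j+\lambda_k)h_{ijk}.
\]
The first lemma is known. It goes back to \cite{PT,YC}; see also \cite[Section 3]{GTYZ} and \cite[Lemma 2.1]{Guan}.

\begin{lem}\label{lapf4}
If $f_3$ is constant, then
\[
\Delta f_4=\tfrac53|Y|^2+(4-s)f_4-3f_3^2-3\eps^2s^2 .
\]
\end{lem}

\begin{proof}
Put $A=\sum\lambda_i^2h_{ijk}^2$ and $B=\sum\lambda_i\lambda_jh_{ijk}^2$. Differentiating $f_2$ and $f_3$ twice gives $\sum\lambda_i\lambda_k^2h_{iikk}=-A$ and $\sum\lambda_i^2\lambda_kh_{iikk}=-2B$. By \eqref{ricci},
\[
A-2B=\sum_{i,k}\lambda_i^2\lambda_k(h_{iikk}-h_{kkii})=sf_4-f_3^2-\eps^2s^2 .
\]
By \eqref{simons}, $\Delta f_4=4(1-s)f_4+4(2A+B)$. Finally, $|Y|^2=3(A+2B)$, so that $4(2A+B)=\frac53|Y|^2+3(A-2B)$.
\end{proof}

\begin{lem}\label{small}
Suppose that $f_3$ is constant on each hypersurface of the sequence, that $f_3\to0$, and that $\limsup s\leqslant4$. Then $\sup f_4\to0$.
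\end{lem}

\begin{proof}
By Lemma \ref{lapf4}, $\Delta f_4\geqslant\frac53|Y|^2-\zeta$ for positive constants $\zeta\to0$. The tensors $Y$ and $\Delta Y$ are sums of contractions of $h,\nabla h,\nabla^2h$, so they are bounded. Put $G=f_4+\sqrt\zeta\,|Y|^2$. The Ricci curvature is bounded below, so the Omori--Yau principle \cite{Yau} gives a point $p$ with $G(p)\geqslant\sup G-\zeta$ and $\Delta G(p)\leqslant\zeta$. At $p$,
\[
\tfrac53|Y|^2+2\sqrt\zeta\,|\nabla Y|^2\leqslant2\zeta+C\sqrt\zeta\,|Y| .
\]
Hence $|Y|\to0$ and $|\nabla Y|\to0$ at $p$. Let $\Lambda=\max_i|\lambda_i(p)|$. Since $\sup f_4\leqslant s\Lambda^2+o(1)$, it suffices to show that $\Lambda\to0$.

Suppose that $\Lambda$ is bounded away from $0$ along a subsequence. Reversing $\nu$ if necessary, assume that $\lambda_1=\Lambda$. At $p$, consider the matrices
\[
T_{kl}=h_{1kl},\qquad U_{kl}=h_{11kl},\qquad V_{kl}=h_{kl11},
\]
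and write $\approx$ when the difference of two matrices has Hilbert--Schmidt norm $o(1)$. Since $|Y|\to0$,
\begin{equation}\label{T}
(\Lambda+\lambda_k+\lambda_l)T_{kl}\approx0 .
\end{equation}
In particular $\sum_rh_{11r}^2\to0$, because $2\Lambda+\lambda_r\geqslant\Lambda$. Next,
\[
\nabla_lY_{ijk}=(\lambda_i+\lambda_j+\lambda_k)h_{ijkl}+\sum_r(h_{irl}h_{rjk}+h_{jrl}h_{irk}+h_{krl}h_{ijr}).
\]
The components $\nabla_lY_{11k}$ and $\nabla_1Y_{kl1}$ give
\begin{equation}\label{UV}
(2\Lambda+\lambda_k)U_{kl}\approx-2(T^2)_{kl}\approx(\Lambda+\lambda_k+\lambda_l)V_{kl}.
\end{equation}
Since $\eps^2\sqrt n\to0$, \eqref{ricci} gives
\begin{equation}\label{U-V}
U-V\approx\Lambda h(\Lambda-h).
\end{equation}
Multiply the $(k,l)$ entry of \eqref{U-V} by $(2\Lambda+\lambda_k)(\Lambda+\lambda_k+\lambda_l)$ and use \eqref{UV}. The result is
\begin{equation}\label{T2}
2T^2(\Lambda-h)\approx\Lambda h(\Lambda+2h)(2\Lambda+h)(\Lambda-h).
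\end{equation}

Choose $\gamma\to0$ with $\gamma>0$ and $|Y(p)|/\gamma\to0$. Let $\Pi$ be the spectral projection of $h$ for the interval $[-\Lambda/2-\gamma,\gamma]$. On this interval, $\Lambda-x\geqslant\Lambda/2$ and $x(\Lambda+2x)(2\Lambda+x)\leqslant C\gamma$. So \eqref{T2} gives $\Pi T^2\Pi\leqslant o(1)I$, that is, $\|T\Pi\|_\op\to0$. If $\lambda_k$ and $\lambda_l$ both lie outside the interval, then $|\Lambda+\lambda_k+\lambda_l|\geqslant\gamma$. Hence $(I-\Pi)T(I-\Pi)\approx0$, and so $\|T\|_\op\to0$.

At most $9s/\Lambda^2$ indices satisfy $\lambda_k\leqslant-\Lambda/3$. The corresponding rows and columns of $T$ have length at most $\|T\|_\op$. The remaining block of $T$ is $\approx0$ by \eqref{T}. Thus $T\approx0$, and $U\approx0$ by \eqref{UV}.

Differentiating $f_2$ twice gives $\langle V,h\rangle=-|T|^2\to0$. Pairing \eqref{U-V} with $h$, we obtain $\Lambda^2s-\Lambda f_3\to0$. This is a contradiction.
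\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (2) fails for every choice of $c$ and $n_0$, there is a sequence of non-isoparametric hypersurfaces as in Lemma \ref{small}. Then $\sup f_4\to0$, which contradicts Theorem \ref{f4} with $K=5$. This proves (2).

For (1) we may assume $c<1$ and $n_0>24$. Suppose that $M$ is Willmore and $n<S\leqslant(4+c)n$. By (2), $M$ is isoparametric, with $g=3$ or $g=4$. If $g=3$, then $n\in\{3,6,12,24\}$ by Cartan's theorem \cite{Cartan}.

If $g=4$, the principal curvatures in the unit sphere are $\cot(\theta+k\pi/4)$, $0\leqslant k\leqslant3$, with multiplicities $m_1,m_2,m_1,m_2$ \cite{Mu}. With $x=\cot2\theta$, the equations $f_1=f_3=0$ become $m_1x=m_2/x$ and $m_1x^3=m_2/x^3$. Hence $m_1=m_2$. By Abresch's theorem \cite{Ab}, equal multiplicities are $1$ or $2$, so $n\leqslant8$. Both cases contradict $n>24$.
\end{proof}

\section{Proof of Theorem \ref{f4}}

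Suppose that the theorem fails for some $K$. Then there is a sequence of non-isoparametric hypersurfaces with constant $f_3$, $1<s\leqslant K$ and $\sup f_4\to0$. Since $f_4\geqslant s^2/n$, we have $n\to\infty$. Also $\|h\|_\op=o(1)$, so $f_k=o(1)$ for $k\geqslant3$. By \eqref{simons} and Myers' theorem we may assume that $M$ is closed. After passing to a subsequence,
\[
1+s\longrightarrow g,
\]
where $g\geqslant2$ is a fixed real number.

\subsection{A harmonic function}
Let $x$ be the position vector of $M$. Near $t=0$ the map
\[
(\varrho,y,t)\longmapsto\varrho\big(\cos(\eps t)\,x(y)+\eps^{-1}\sin(\eps t)\,\nu(y)\big),\qquad\varrho>0,\ y\in M,
\]
is a local diffeomorphism into $\mathbb R^{n+2}$. Let $D$ and $\Delta_{\mathbb R}$ be the Euclidean derivative and Laplacian. We treat functions of $(y,t)$ as formal series $u=\sum u_it^i$, with $u'=\partial_tu$. Estimates for series are meant coefficient by coefficient.

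The parallel hypersurface at distance $t$ has metric $E^2$, where $E=\cos(\eps t)I-\eps^{-1}\sin(\eps t)h$. With $\tau=\eps^{-1}\tan(\eps t)$, its mean curvature is
\begin{equation}\label{H}
H=-(\log\det E)'=\sum_i\frac{\lambda_i+\eps^2\tau}{1-\tau\lambda_i}=\tau+(1+\eps^2\tau^2)\sum_{j\geqslant1}f_{j+1}\tau^j .
\end{equation}
The Laplacian of the sphere is
\begin{equation}\label{L}
\cL u=u''-Hu'+\dv(E^{-2}\nabla u)-\Big\langle E^{-2}\nabla u,\nabla\!\int_0^tH\Big\rangle ,
\end{equation}
and
\[
\Delta_{\mathbb R}(\varrho^du)=\varrho^{d-2}(\cL+\kappa_d)u,\qquad\kappa_d=d(1+d\eps^2).
\]

We compare $H$ with the mean curvature of a formal isoparametric family. Put $b=2f_3/g$ if $g$ is an even integer, and $b=0$ otherwise. Put $\omega=g\eps$, and define $F(t)$ by
\[
F''=-\omega^2F-b,\qquad F(0)=0,\qquad F'(0)=1 .
\]
Then $F=t+o(1)$ and $F'^2+\omega^2F^2+2bF=1$. Set
\[
H_0=gF/F'=gt+o(1),\qquad\varphi_0=F+b/\kappa_g .
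\]
A direct computation gives
\begin{equation}\label{model}
\varphi_0''-H_0\varphi_0'+\kappa_g\varphi_0=0,\qquad\varphi_0'^2+\omega^2\varphi_0^2=\beta_0+\beta_1\varphi_0,
\end{equation}
with constants $\beta_0=1+O(b^2)$ and $\beta_1=O(b)$. The deviation from the model is
\[
\eta=H-H_0=\sum_{j\geqslant1}\eta_jt^j .
\]
By \eqref{H}, every $\eta_j$ is controlled and $o(1)$. The coefficients $\eta_1=1+s-g$ and $\eta_2=f_3-gb/2$ are constant on $M$, and $\eta_2=0$ if $g$ is an even integer.

Let $\psi=O(t^2)$ be the unique formal solution of
\begin{equation}\label{psi}
(\cL+\kappa_g)\psi=\eta\varphi_0' ,
\end{equation}
and put $\varphi=\varphi_0+\psi$. Then $(\cL+\kappa_g)\varphi=0$ by \eqref{model}. By Borel's lemma, $\varphi$ is the Taylor series of a smooth function. Then $\phi=\varrho^g\varphi$ is harmonic to infinite order along $t=0$. Define
\[
|D^j\phi|^2=\varrho^{2g-2j}N_j,\qquad N_j=\sum_iN_{j,i}t^i .
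\]
The identity $\Delta_{\mathbb R}|D^j\phi|^2=2|D^{j+1}\phi|^2$ gives
\begin{equation}\label{NJ}
N_{J+1}=\mathcal P_JN_1,\qquad\mathcal P_J=\prod_{j=1}^J\tfrac12(\cL+\kappa_{2g-2j}).
\end{equation}
By \eqref{model}, $N_1=\beta_0+\beta_1\varphi+W$, where
\begin{equation}\label{W}
W=2\varphi_0'\psi'+(2\omega^2\varphi_0-\beta_1)\psi+\psi'^2+\omega^2\psi^2+\langle E^{-2}\nabla\psi,\nabla\psi\rangle .
\end{equation}
We shall use two consequences of the definition of $N_j$:
\begin{equation}\label{pos}
N_{j,0}\geqslant0,\qquad|N_{j,i}|\leqslant C\sum_{l=j}^{j+i}N_{l,0}.
\end{equation}
For the second, differentiate $|D^j\phi|^2$ along the curves $\varrho=1$, $y=\text{const}$. Their derivatives of order $k\geqslant1$ have length $\eps^{k-1}\leqslant1$.

\subsection{The leading terms}
A \emph{monomial} is an expression built from the $\eta_j$ by taking products and applying the operators $L_a$. Its \emph{weight} is defined as follows: $\eta_j$ has weight $j$, weights add under products, and each $L_a$ adds $2$. The monomials $\Delta^k\eta_j$, $k\geqslant0$, are called \emph{principal}. By Lemma \ref{sob}, every monomial is controlled and $o(1)$.

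A series $u$ has \emph{type} $\sigma$ if each $u_i$ is a linear combination of a fixed set of monomials of weight at most $i+\sigma$, with bounded constant coefficients. It is \emph{negligible} if, in addition, the coefficients of the principal monomials are $o(1)$. We write $\equiv$ for equality modulo negligible series of the stated type.

The series $E^{-2}-I$ is a sum of terms $\text{const}\cdot t^i\eps^{i-a}h^a$ with $i\geqslant1$ and $0\leqslant a\leqslant i$. Moreover,
\[
2\langle h^a\nabla u,\nabla v\rangle=L_a(uv)-uL_av-vL_au ,
\]
and $H=gt+o(1)+\eta$, where the term $o(1)$ does not depend on $y$. Thus \eqref{L} shows that $\cL$ raises the type by at most $2$ and preserves negligibility. It also shows that, for $u$ of type $\sigma$,
\begin{equation}\label{LM}
\cL u\equiv\cM u\quad(\text{type }\sigma+2),\qquad\text{where }\ \cM=\cH+\Delta,\quad\cH=\partial_t^2-gt\,\partial_t .
\end{equation}

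\begin{lem}\label{lead}
The number $g$ is an integer. For every $J\geqslant g$,
\[
N_{J+1}\equiv q_J(\tfrac12\cM)\,\eta'\quad(\text{type }2J-1),\qquad\text{where }\ q_J(z)=\prod_{1\leqslant j\leqslant J,\ j\ne g}(z+g-j).
\]
\end{lem}

\begin{proof}
Solving \eqref{psi} recursively shows that $\psi$ has type $-2$. By \eqref{LM}, $(\cM+g)\psi\equiv\eta$ (type $0$). Since $\partial_t(\cM+g)=\cM\partial_t$, we get $\cM\psi'\equiv\eta'$ (type $1$). By \eqref{W}, $W\equiv2\psi'$ (type $-1$). By \eqref{NJ},
\begin{equation}\label{three}
N_{J+1}=\beta_0\prod_{j=1}^J\tfrac12\kappa_{2g-2j}+\beta_1\mathcal P_J\varphi+\mathcal P_JW .
\end{equation}

If $g$ is not an integer, then $\beta_1=0$ and $N_{J+1,0}=\prod_{j=1}^J(g-j)+o(1)$. For the least integer $J>g$ this is eventually negative, contrary to \eqref{pos}. So $g$ is an integer.

Let $J\geqslant g$. The first term of \eqref{three} vanishes because $\kappa_0=0$. The second vanishes too: if $g$ is odd then $\beta_1=0$, and if $g$ is even then $\mathcal P_J$ contains the factor $\cL+\kappa_g$. Finally,
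\[
\mathcal P_JW\equiv\prod_{j=1}^J(\tfrac12\cM+g-j)\,(2\psi')=q_J(\tfrac12\cM)\,\cM\psi'\equiv q_J(\tfrac12\cM)\,\eta'.\qedhere
\]
\end{proof}

The next lemma reduces the problem to $\eta_1,\dots,\eta_{2g-1}$. The tensor $\Xi(h)$ in its proof is the analogue, in degree $g$, of the cubic tensor used in \cite{Guan}. Put
\[
\cX=\sum_{j=1}^{2g-1}|\overline{\eta_j}| .
\]

\begin{lem}\label{close}
If $\cX=0$, then $M$ is isoparametric. For every fixed $j\geqslant2g$,
\[
\eta_j=\sum_{i<2g}c_{ji}\eta_i+R_j ,
\]
where the $c_{ji}=o(1)$ are constants, $R_j$ is controlled, and $\overline{|R_j|}\leqslant o(1)\cX$. In particular, $|\overline{\eta_j}|\leqslant o(1)\cX$.
\end{lem}

\begin{proof}
Choose $\theta\in(0,\pi/g)$ with $\cot g\theta=b/\omega$. Then
\[
F=\frac{\cos g(\theta-\eps t)-\cos g\theta}{\omega\sin g\theta}.
\]
For $1\leqslant k\leqslant g$ put
\[
\theta_k=\theta+\frac{(k-1)\pi}g,\qquad\mu_k=\eps\cot\theta_k,\qquad n_k=\frac ng\big(1+(-1)^k\cos g\theta\big).
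\]
If $g$ is odd then $\cos g\theta=0$, so $\sum n_k=n$ in all cases. We use the identity $\sum_{k=0}^{m-1}\cot(z+k\pi/m)=m\cot mz$. For odd $g$ take $m=g$. For even $g$ take $m=g/2$ and treat even and odd $k$ separately. This gives
\[
H_0=\eps\sum_kn_k\cot(\theta_k-\eps t)=\sum_kn_k\frac{\mu_k+\eps^2\tau}{1-\tau\mu_k}.
\]
Put $e_j=f_j-\sum_kn_k\mu_k^j$. Then $e_0=e_1=0$, and by \eqref{H},
\[
\eta=(1+\eps^2\tau^2)\sum_{j\geqslant1}e_{j+1}\tau^j .
\]
Hence
\begin{equation}\label{tri}
\eta_j=e_{j+1}+\sum_{i\leqslant j}o(1)e_i,\qquad e_{j+1}=\eta_j+\sum_{i<j}o(1)\eta_i,
\end{equation}
with constant coefficients. The $\mu_k$ are the roots of the real polynomial
\[
\Xi(z)=\operatorname{Re}(z+\sqrt{-1}\,\eps)^g-\frac b\omega\operatorname{Im}(z+\sqrt{-1}\,\eps)^g=z^g+o(1).
\]
Since $\Xi(\mu_k)=0$, the function $\tr\Xi(h)^2\geqslant0$ is a linear combination of $e_0,\dots,e_{2g}$ with bounded coefficients. By \eqref{tri},
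\begin{equation}\label{Xi}
\overline{\tr\Xi(h)^2}\leqslant C\cX .
\end{equation}
If $\cX=0$, the principal curvatures lie in the finite set $\{\mu_k\}$, so they are constant.

For $j>2g$, division of polynomials gives $z^j=\Xi^2u+v$, where $u=z^{j-2g}+o(1)$, $v=o(1)$ and $\deg v<2g$. Therefore
\[
e_j=\tr\big(\Xi(h)^2u(h)\big)+\sum_{i<2g}o(1)e_i .
\]
As $\|u(h)\|_\op=o(1)$, the first term is at most $o(1)\tr\Xi(h)^2$ in absolute value. The decomposition of $\eta_j$ now follows from \eqref{tri} and \eqref{Xi}. The remainder $R_j$ is controlled because all the $\eta_i$ are.
\end{proof}

For a real polynomial $p(t)$ of degree at most $2g-2$, let $p_{\rm ev}$ be its even part, and let $|p|$ be the sum of the absolute values of its coefficients.

\begin{lem}\label{alt}
There are $J_1\geqslant3g$ and $\gamma>0$, depending only on $g$, such that for all such $p$,
\[
\min_{g\leqslant J\leqslant J_1}\big(q_J(\tfrac12\cH)p\big)(0)\leqslant-\gamma\,|p_{\rm ev}| .
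\]
\end{lem}

\begin{proof}
The eigenfunction of $\cH$ of degree $i$ is a rescaled Hermite polynomial, with eigenvalue $-gi$. It has the parity of $i$, and it vanishes at $0$ exactly when $i$ is odd. Hence
\[
\big(q_J(\tfrac12\cH)p\big)(0)=\sum_{k=0}^{g-1}a_k\,q_J(-gk),
\]
where $p_{\rm ev}\mapsto(a_k)$ is a linear isomorphism. For $J\geqslant g$ we have $q_J(-gk)\ne0$ and
\[
q_{J+1}(-gk)=-(J+1-g+gk)\,q_J(-gk).
\]
So each sequence $q_J(-gk)$ alternates in sign, and $|q_J(-gk)/q_J(-gk')|\to\infty$ as $J\to\infty$ whenever $k>k'$. If $p_{\rm ev}\neq0$, the last nonzero $a_k$ dominates, and the sum is negative for some $J$. Compactness of the set $\{|p_{\rm ev}|=1\}$ completes the proof.
\end{proof}

\subsection{Conclusion}
Fix $\ell=2J_1+4g$ and put
\[
\cZ=\sum_{j=1}^\ell\|\eta_j\|_{\ell-j}.
\]
By \eqref{L1}, $\cZ=o(1)$. We shall prove that $\cX\leqslant C\cZ^2$ and $\cZ\leqslant o(1)\cZ$.

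Let $u$ be a monomial of weight at most $w$, where $w\leqslant\ell$. Lemma \ref{sob} and induction on the construction of $u$ give $\|u\|_{\ell-w}\leqslant C\cZ$, and $C$ can be replaced by $o(1)$ if $u$ is not principal. A monomial of the form $L_av$ has mean zero. If $u$ is a product of two monomials, then $|\overline u|\leqslant C\cZ^2$ by the Cauchy--Schwarz inequality. Every other monomial is some $\eta_j$, and $|\overline{\eta_j}|\leqslant C\cX$ by Lemma \ref{close}. Consequently, if $u$ is a coefficient of a negligible series and has weight at most $w\leqslant\ell$, then
\begin{equation}\label{err}
\|u\|_{\ell-w}\leqslant o(1)\cZ,\qquad|\overline u|\leqslant C\cE,\qquad\text{where }\ \cE=o(1)\cX+\cZ^2 .
\end{equation}

\medskip
\noindent\emph{Step 1: the mean values.}
Let $p=\sum_{j=1}^{2g-1}j\,\overline{\eta_j}\,t^{j-1}$, so that $\cX\leqslant|p|$. Take mean values in Lemma \ref{lead}; the terms containing $\Delta$ drop out. By Lemma \ref{close} and \eqref{err},
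\begin{equation}\label{mean}
\overline{N_{J+1,i}}=\big(q_J(\tfrac12\cH)p\big)_i+O(\cE)\qquad(g\leqslant J\leqslant J_1,\ \ 0\leqslant i\leqslant2g-2).
\end{equation}
Since $N_{J+1,0}\geqslant0$, Lemma \ref{alt} gives $|p_{\rm ev}|\leqslant C\cE$. For $i=0$ the main term of \eqref{mean} depends only on $p_{\rm ev}$. Hence $\overline{N_{J+1,0}}\leqslant C\cE$ for $g\leqslant J\leqslant J_1$. By \eqref{pos},
\begin{equation}\label{NL1}
\overline{|N_{g+1,i}|}\leqslant C\cE\qquad(0\leqslant i\leqslant2g-2).
\end{equation}
Now \eqref{mean} gives $|q_g(\frac12\cH)p|\leqslant C\cE$, where
\[
q_g(z)=(z+1)(z+2)\cdots(z+g-1).
\]
For odd $i$, the eigenvalue $q_g(-gi/2)$ vanishes only if $i=1$ and $g$ is even. The eigenfunction is then $t$, and in that case the coefficient of $t$ in $p$ is $2\eta_2=0$. So the odd part of $p$ is also $O(\cE)$. Thus $\cX\leqslant C\cE$, and absorbing the term $o(1)\cX$ we obtain
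\begin{equation}\label{XZ}
\cX\leqslant C\cZ^2,\qquad\cE\leqslant C\cZ^2 .
\end{equation}

\medskip
\noindent\emph{Step 2: the Sobolev norms.}
We claim that
\begin{equation}\label{claim}
\|\eta_j\|_{\ell-j}\leqslant o(1)\cZ\qquad(1\leqslant j\leqslant\ell).
\end{equation}
For $j=1,2$ the function $\eta_j$ is constant, so its norm is at most $\cX\leqslant C\cZ^2=o(1)\cZ$. For $j\geqslant2g$, \eqref{L1} gives $\|R_j\|_\ell^2\leqslant o(1)\cX$, so \eqref{claim} follows from Lemma \ref{close} and \eqref{XZ}.

For $3\leqslant j<2g$ we use descending induction. We have
\[
\cM(ut^i)=(\Delta-gi)u\,t^i+i(i-1)u\,t^{i-2}.
\]
So the coefficient of $t^{j-1}$ in Lemma \ref{lead}, with $J=g$, reads
\begin{equation}\label{ell}
N_{g+1,j-1}=j\,q_g\Big(\frac{\Delta-g(j-1)}2\Big)\eta_j+\sum_{k=1}^{g-1}\pi_k(\Delta)\eta_{j+2k}+u .
\end{equation}
Here the $\pi_k$ are fixed polynomials with $\deg\pi_k\leqslant g-1-k$, and $u$ is a coefficient of a negligible series, of weight at most $w=j+2g-2$.

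We estimate \eqref{ell} in $H^{\ell-w}$. The function $N_{g+1,j-1}$ is a combination of monomials, so $(1-\Delta)^\ell N_{g+1,j-1}=o(1)$. By \eqref{L1}, \eqref{NL1} and \eqref{XZ},
\[
\|N_{g+1,j-1}\|_\ell\leqslant o(1)\cZ .
\]
The sum over $k$ has norm at most $C\sum_k\|\eta_{j+2k}\|_{\ell-j-2k}$, which is $o(1)\cZ$ by the induction hypothesis. The norm of $u$ is $o(1)\cZ$ by \eqref{err}. Finally, since $j\geqslant3$, every eigenvalue $\xi\geqslant0$ of $-\Delta$ satisfies
\[
\Big|q_g\Big(\frac{-\xi-g(j-1)}2\Big)\Big|\geqslant\Big(1+\frac\xi2\Big)^{g-1}.
\]
So the norm of the first term on the right of \eqref{ell} is at least $2^{1-g}\|\eta_j\|_{\ell-j}$. This proves \eqref{claim}.

\medskip
Summing \eqref{claim} over $j$ gives $\cZ\leqslant o(1)\cZ$. Hence $\cZ=0$ far enough along the sequence, and $\cX=0$ by \eqref{XZ}. By Lemma \ref{close}, $M$ is isoparametric. This contradiction proves Theorem \ref{f4}.\hfill$\Box$

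\begin{rem}
The proof that $g$ is an integer does not use the constancy of $f_3$. So for all $K,\gamma>0$ there is $\delta>0$ such that every complete minimal hypersurface of the unit sphere with constant $S\leqslant Kn$ and with $f_4\leqslant\delta n^2$ has $S/n$ within $\gamma$ of an integer.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ab} U. Abresch, \textit{Isoparametric hypersurfaces with four or six distinct principal curvatures}, Math. Ann. \textbf{264} (1983), 283--302.

\bibitem{Cartan} \'E. Cartan, \textit{Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z. \textbf{45} (1939), 335--367.

\bibitem{Chang} S. P. Chang, \textit{On minimal hypersurfaces with constant scalar curvature in $S^4$}, J. Differential Geom. \textbf{37} (1993), 523--534.

\bibitem{Chen} R. Chen, \textit{An improved second pinching theorem for minimal hypersurfaces with constant scalar curvature in spheres}, arXiv:2609.17586.

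\bibitem{CLWY} Q. M. Cheng, F. Li, G. X. Wei and J. Yin, \textit{An improved result on Chern conjecture}, arXiv:2610.05276.

\bibitem{CWY} Q. M. Cheng, G. X. Wei and T. Yamashiro, \textit{The second gap of the scalar curvature of complete minimal hypersurfaces}, Commun. Anal. Geom. \textbf{33} (2025), 623--636.

\bibitem{CDK} S. S. Chern, M. do Carmo and S. Kobayashi, \textit{Minimal submanifolds of a sphere with second fundamental form of constant length}, in: Functional Analysis and Related Fields, Springer, 1970, 59--75.

\bibitem{DGW} Q. T. Deng, H. L. Gu and Q. Y. Wei, \textit{Closed Willmore minimal hypersurfaces with constant scalar curvature in $\mathbb S^5(1)$ are isoparametric}, Adv. Math. \textbf{314} (2017), 278--305.

\bibitem{FKM} D. Ferus, H. Karcher and H. F. M\"unzner, \textit{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. \textbf{177} (1981), 479--502.

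\bibitem{GTYZ} J. Q. Ge, H. X. Tan, W. J. Yan and Y. H. Zhang, \textit{Chern conjecture on minimal Willmore hypersurfaces with constant scalar curvature}, arXiv:2512.08342.

\bibitem{Guan} S. Guan, \textit{The second gap for minimal hypersurfaces in the unit sphere with constant cubic trace}, arXiv:2609.26852.

\bibitem{HXZ} C. He, H. W. Xu and E. Zhao, \textit{Classification of closed minimal hypersurfaces with constant scalar curvature in $\mathbb S^5$}, arXiv:2603.01181.

\bibitem{Li} H. Li, \textit{Willmore hypersurfaces in a sphere}, Asian J. Math. \textbf{5} (2001), 365--377.

\bibitem{LXXZ} J. Li, H. W. Xu, Z. Y. Xu and E. Zhao, \textit{On Chern conjecture for complete minimal hypersurfaces with constant scalar curvature in spheres}, arXiv:2611.40480.

\bibitem{Mu} H. F. M\"unzner, \textit{Isoparametrische Hyperfl\"achen in Sph\"aren, I, II}, Math. Ann. \textbf{251} (1980), 57--71; \textbf{256} (1981), 215--232.

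\bibitem{PT} C. K. Peng and C. L. Terng, \textit{Minimal hypersurfaces of spheres with constant scalar curvature}, in: Seminar on Minimal Submanifolds, Ann. of Math. Stud. \textbf{103}, Princeton Univ. Press, 1983, 177--198.

\bibitem{Sim} J. Simons, \textit{Minimal varieties in Riemannian manifolds}, Ann. of Math. \textbf{88} (1968), 62--105.

\bibitem{SY} Y. J. Suh and H. Y. Yang, \textit{The scalar curvature of minimal hypersurfaces in a unit sphere}, Commun. Contemp. Math. \textbf{9} (2007), 183--200.

\bibitem{YC} H. C. Yang and Q. M. Cheng, \textit{Chern's conjecture on minimal hypersurfaces}, Math. Z. \textbf{227} (1998), 377--390.

\bibitem{Yau} S. T. Yau, \textit{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\end{thebibliography}
\end{document}
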